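\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Poi}{Poi}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Assessing Personalized Interventions from Micro-Randomized Trials: Minimax Rates and an Optimal Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mobile health interventions increasingly adapt to each individual by learning from that individual's responses. A micro-randomized trial might be used to assess such an intervention before it is deployed. However, the usual causal effects refer to the trial's own randomization, and weighting to another protocol has variance exponential in the number of occasions. We determine what a trial can reveal when each individual follows his or her own finite Markov decision process, drawn from a nonparametric population. With $n$ participants and $T$ occasions, the minimax error for the value of an arbitrary algorithm run for $H$ occasions is $n^{-q/2}$, up to an arbitrarily small relative change in the exponent. Here $q=\min\{1,T/(CH)\}$, $C$ is the usual coverage coefficient, and $T$ and $H$ are at least of order $\log n$. The constants do not depend on $T$ or $H$, so there is no curse of horizon, but coverage enters the exponent of the rate. Drawing each participant's randomization probabilities at random replaces $C$ by $1$, and no design does better. This design also gives an unbiased estimator with variance polynomial in $T$ for arbitrary response distributions, a setting in which the conventional design can require exponentially many participants. The results are illustrated with a rule that withdraws treatment from non-responders.
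\end{abstract}

\section{Introduction}

Mobile health interventions use phones and wearable sensors to offer support at many moments of daily life. A growing number of them are personalized, in that the decision to send a prompt depends on how the same individual responded to earlier prompts. The decision might come from a simple rule that stops prompting non-responders, or from a reinforcement learning algorithm (Liao et al.\ 2020).

The data for choosing among such interventions usually come from a micro-randomized trial (MRT; Klasnja et al.\ 2015), in which each of $n$ participants is randomized at each of $T$ occasions. Boruvka et al.\ (2018) defined the causal effects that are now standard for these trials. As they point out, their effects average over the trial's own treatment distribution. Such effects do not give the outcome under a different protocol (Guo et al.\ 2021). Boruvka et al.\ close by asking for methods that incorporate random effects, the accumulation of treatment and Markovian dynamics. All three bear on one practical question: can an MRT tell us how a personalized intervention would perform?

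The answer is known at two extremes. Without a model, only participants who happen to follow the intervention throughout are informative, and exponentially many participants are needed. This is the curse of horizon. If all individuals share one Markov decision process, root-$n$ estimation is possible (Liao et al.\ 2021; Kallus and Uehara 2022), but then nothing about an individual remains to be learned. Practitioners therefore build simulators by fitting a separate model to each participant (Trella et al.\ 2022). The noise in these fits is of the same order as the differences that the intervention tries to detect, and it causes a bias that need not vanish as $n$ grows.

We study the model that such simulators presuppose. Each individual has his or her own Markov dynamics, and the distribution of these dynamics in the population is unknown and nonparametric. Our first contribution is the minimax rate for the value of an arbitrary intervention under a conventional MRT. The rate is free of the curse of horizon, but it is slower than root-$n$. For example, it is $n^{-1/4}$ when a fair coin assigns treatment, context is unaffected by treatment, and the intervention lasts as long as the trial. Our second contribution is a design that attains the best exponent possible among all designs. It differs from a conventional MRT only in that each participant's randomization probabilities are themselves drawn at random.

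Earlier work restricts either the heterogeneity or the intervention. Qian et al.\ (2020) fit Gaussian random effects to MRT data. Hu and Wager (2023) obtain minimax rates in partially observed models for policies that depend only on the current observation. Zhang and Jiang (2025) allow history-dependent policies, given a finite model class and conditions under which the latent state is revealed and covered. For populations with finitely many types, the bounds of Kwon et al.\ (2021, 2024) are exponential in the number of types. Those papers allow many contexts, whereas we fix the contexts and allow a continuum of types. Replay methods (Li et al.\ 2011; Mandel et al.\ 2016) evaluate learning algorithms without a population model, but only until the logged data run out. Bias corrections for panel data (Bonhomme et al.\ 2024; Beyhum et al.\ 2026) concern fixed smooth functions of an individual effect. The value of a learning algorithm is not of this kind, since it varies on the scale of the individual's own sampling noise.

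We first define the model and the effects of interest. We then derive an estimator and its minimax rate, turn to design, and apply the results to a responder rule. All proofs are in the Supplement.

\section{Effects of Personalized Interventions}

\subsection{Motivating Example}

In the HeartSteps trial, activity suggestions were randomized with probability $0.6$ five times a day for six weeks (Qian et al.\ 2020). Suppose the deployed intervention will send a suggestion at every opportunity during a run-in period, and will continue only for individuals who respond often enough. Its value depends on how often an individual would pass this test after receiving \emph{all} of the run-in suggestions. If the run-in is as long as the trial, essentially no participant received that many. Nor can participants be pooled to make up the shortfall, because they respond differently.

\subsection{Notation and Data}

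At occasion $t$ an individual is in context $X_t$, receives treatment $A_t$, and produces the response $Y_{t+1}$ and the next context $X_{t+1}$. Contexts lie in a finite set. In context $x$ the treatment lies in a finite set $\mathcal A_x$, so unavailability is represented by contexts with $\mathcal A_x=\{0\}$. We call a pair $e=(x,a)$ with $a\in\mathcal A_x$ a \emph{row}, and write $\cE$ for the set of rows. The number of occasions with $(X_t,A_t)=e$ is $N_e$, and $N_x=\sum_aN_{xa}$. The average over participants is $\Pn$.

\begin{itemize}
\item[A1] Each individual has an initial context $X_1$ and an unobserved kernel $\theta=(\theta_e)_{e\in\cE}$, where $\theta_e$ is a distribution for the pair (response, next context). Individuals are independent, and $(\theta,X_1)$ has an unknown law $G$. Given $(\theta,X_1)$, the variables $O_{e,j}\sim\theta_e$, $e\in\cE$, $j\ge1$, are independent. At the $j$th visit to row $e$, the pair $(Y_{t+1},X_{t+1})$ equals $O_{e,j}$. Treatments are assigned using only the observed history and independent random numbers.
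\end{itemize}

We call $O_{e,1},O_{e,2},\ldots$ the \emph{stack} of row $e$. The stacks determine the potential outcomes under every treatment sequence. Given $\theta$, the data follow a Markov decision process in which treatment may affect future context and availability. Marginally the process need not be Markov of any order. The whole kernel $\theta$ is the random effect.

Let $P_\theta(x'\mid e)$ be the probability that $\theta_e$ gives to the next context $x'$. A \emph{rule} $r$ assigns treatment $a$ in context $x$ with probability $r(a\mid x)$. It is \emph{positive} if $r(a\mid x)>0$ for all rows.

\begin{itemize}
\item[A2] Responses lie in a finite set containing $\{0,1\}$. Almost surely $P_\theta$ lies in a known compact set $\cP$. For each $P\in\cP$, the chain of contexts is irreducible under positive rules.
\end{itemize}

Write $\mathcal G$ for the set of all laws $G$ satisfying A2, and $D$ for the number of (row, response, next context) triples. No smoothness or parametric form is imposed on $G$. A conventional MRT is described as follows.

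\begin{itemize}
\item[A3] Every participant is randomized by the same known positive rule $p$ at occasions $1,\ldots,T$.
\end{itemize}

\subsection{Values and Coverage}

An \emph{algorithm} $\Pi$ specifies treatment probabilities at occasions $1,\ldots,H$ as arbitrary functions of the individual's history. A \emph{criterion} $R$ is any $[0,1]$-valued function of the resulting trajectory, such as the rescaled average response or an indicator of relapse. The \emph{value} is
\[
V=V_G(\Pi,R)=\E_G^{\Pi}[R].
\]
Cumulative effects are differences of values. So are the marginal lag $k$ effects of Boruvka et al.\ (2018), under any protocol in place of the trial's. We measure the difficulty of estimating values by
\[
\mathcal R=\sup_{\Pi,R}\ \inf_{\hat V}\ \sup_{G\in\mathcal G}\ \E\,|\hat V-V_G(\Pi,R)|,
\]
where $\hat V$ ranges over estimators based on the $n$ trial records.

The long-run frequencies with which algorithms can visit the rows form the set $\cD(P)$ of probability vectors $d$ on $\cE$ such that
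\begin{equation}\label{flow}
\sum_a d(x',a)=\sum_e d(e)P(x'\mid e)\qquad\text{for all }x'.
\end{equation}
For a positive rule $r$, exactly one $d_P^r\in\cD(P)$ also satisfies $d(x,a)=r(a\mid x)\sum_{a'}d(x,a')$. It is strictly positive and continuous in $(P,r)$. The \emph{coverage coefficient} of the trial is
\[
C=\max\{d(e)/d_P^p(e):\ P\in\cP,\ d\in\cD(P),\ e\in\cE\}\in[1,\infty).
\]
If treatment does not affect context, then $C=1/\min_{x,a}p(a\mid x)$.

\section{Estimation}

The estimator combines replay with extrapolation. Let $k\in\mathbb N^D$ record how many times each outcome $o$ occurs in a finite stack for each row $e$. Shuffle these stacks, run $\Pi$ on them, and let $f(k)$ be the expected criterion, with the criterion set to zero if a stack runs out. This is the queue-based replay of Mandel et al.\ (2016). Now suppose that $k\sim\Poi(\lambda)$, meaning that its entries are independent Poisson variables with means $\lambda_{eo}$. If $\lambda_{eo}=h_e\theta_e(o)$, where $h_e$ slightly exceeds the number of visits that $\Pi$ makes to row $e$, then $\E f(k)$ is almost exactly the individual's value.

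The trial supplies only a fraction $q$ of these outcomes. Taking Poisson numbers of them gives counts $M\sim\Poi(q\lambda)$. We therefore need a function of $M$ whose mean is close to $\E f(\Poi(\lambda))$ for every $\lambda$. For complex $\zeta$ with $\Rea\zeta>0$, put
\[
u_\zeta(s)=\frac{2(1-s)}{1+s+2\zeta(1-s)},\qquad
f_\zeta(M)=\sum_{k\in\mathbb N^D}f(k)\prod_{l=1}^D[s^{k_l}]\{1-u_\zeta(s)/q\}^{M_l},
\]
where $[s^j]$ extracts a Taylor coefficient at zero. Given tuning constants $\varepsilon$ and $\nu$, define
\begin{equation}\label{fhat}
\hat f(M)=\Rea\frac1{2\pi i}\int_{\Rea\zeta=\frac{1+\varepsilon}{2q}}
f_\zeta(M)\,\frac{w(\zeta)}{w(1/2)}\,\frac{d\zeta}{\zeta-1/2},
\qquad w(\zeta)=\nu^{q\zeta/(1+\varepsilon)}e^{-D\sqrt\zeta}.
\end{equation}

\begin{proposition}\label{extra}
Let $0<q\le1$, $0<\varepsilon<1/2$, $\nu\ge1$ and $f:\mathbb N^D\to[0,1]$. There is an absolute constant $c$ such that, with $\rho=(2/\varepsilon)^{cD}\nu^{-(1-2\varepsilon)q/2}$,
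\[
\sup_M|\hat f(M)|\le\sqrt\nu\,\rho,\qquad
\sup_{\lambda\in[0,\infty)^D}\big|\E\hat f(\Poi(q\lambda))-\E f(\Poi(\lambda))\big|\le\rho .
\]
\end{proposition}

Taking $\nu=n$ and averaging over participants balances bias and standard error. Supplement C specifies how the lengths $h_e$ are chosen from a small part of each participant's data. The resulting exponent cannot be improved.

\begin{theorem}\label{main}
Assume A1--A3 and put $q=\min\{1,T/(CH)\}$. For every $\eta\in(0,1)$ there is a constant $K$, depending only on $\eta$, $\cP$, $p$ and the finite sets, such that for all $n\ge2$ and all $T,H\ge K\log n$,
\begin{equation}\label{rate}
K^{-1}n^{-(1+\eta)q/2}\ \le\ \mathcal R\ \le\ Kn^{-(1-\eta)q/2}.
\end{equation}
Moreover, there are estimators for which
\begin{equation}\label{unif}
\sup_{G\in\mathcal G}\E\sup_{\Pi,R}|\hat V(\Pi,R)-V_G(\Pi,R)|\le K\{(T+1)^{2D}/n\}^{(1-\eta)q/2}.
\end{equation}
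\end{theorem}

\noindent\underline{Remarks}
\begin{enumerate}
\item The bounds in \eqref{rate} depend on $T$ and $H$ only through their ratio. A fixed number of participants thus suffices for a given accuracy, however long the trial and the intervention are, provided that their lengths are proportional.
\item In the range of the theorem, $\mathcal R\to0$ as $n\to\infty$ if and only if $H=o(T\log n)$. A trial can therefore predict the performance of every algorithm well beyond its own duration, by a factor of almost $\log n$ and no more.
\item In a homogeneous population, poor coverage inflates the variance by a constant factor. Here it changes the power of $n$. With $H=T$ and contexts unaffected by treatment, randomization with probability $1/2$ gives the rate $n^{-1/4}$, and probability $0.6$ gives $n^{-1/5}$.
\item By \eqref{unif}, maximizing $\hat V$ over algorithms yields one whose expected shortfall is at most twice the right-hand side. The comparison is with the best personalization algorithm that could be built if $G$ were known. The required sample size is polynomial in $T$ when $H/T$ is bounded.
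\item Extrapolation of Poisson counts goes back to Good and Toulmin (1956). Orlitsky et al.\ (2016) found the logarithmic range for predicting unseen species, and Polyanskiy and Wu (2019) obtained sharp exponents for that problem using the three-lines theorem. We borrow their idea of analytic continuation in a strip. What Proposition \ref{extra} adds is a bound for every bounded function, uniform over all intensities, with an exponent that does not depend on the dimension. Uniformity in $\lambda$ is what removes the horizon.
\end{enumerate}

\section{Design}

Each participant in a conventional MRT is treated in about the same proportion of occasions, whereas a personalized intervention treats some individuals often and others rarely. This suggests varying the proportion across participants, much as saturation designs vary it across clusters (Baird et al.\ 2018).

\begin{itemize}
\item[A4] For each participant and each context $x$, a probability vector $r(\cdot\mid x)$ is drawn uniformly from the simplex on $\mathcal A_x$. The draws are independent and are recorded. The participant is then randomized by the rule $r$ at occasions $1,\ldots,T$.
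\end{itemize}

By a general design we mean any procedure that assigns each participant's treatments from that participant's history and independent random numbers.

\begin{theorem}\label{design}
Assume A1 and A2. Under A4, the conclusions of Theorem \ref{main} hold with $q=\min\{1,T/H\}$. With this $q$, the lower bound in \eqref{rate} holds for every design, with a constant that does not depend on the design.
\end{theorem}

Thus A4 attains the optimal exponent without knowledge of $\cP$ at the design stage. For $H=T$ the rate is arbitrarily close to root-$n$.

Under A4 we can also dispense with A2, at the price of a polynomial factor in $T$. Take $H=T$ and consider a participant's $T$ transitions $(X_t,A_t,Y_{t+1},X_{t+1})$. Let $\mathcal S$ be the set of permutations that arrange them into a path starting at $X_1$. For $\sigma\in\mathcal S$, let $R(\sigma)$ be the criterion of the rearranged path. Let $\Pi(\sigma)$ be the product of the probabilities with which the algorithm would choose the treatments along that path. Define
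\begin{equation}\label{perm}
W=\frac{1}{b\,|\mathcal S|}\sum_{\sigma\in\mathcal S}\Pi(\sigma)R(\sigma),\qquad
b=\prod_x\frac{(|\mathcal A_x|-1)!\,\prod_aN_{xa}!}{(N_x+|\mathcal A_x|-1)!}.
\end{equation}

\begin{theorem}\label{unbiased}
Assume A1 and A4, with responses in an arbitrary measurable space. For every $G$, every $n$, every $H=T$ and every $(\Pi,R)$,
\[
\E[\Pn W]=V,\qquad \operatorname{Var}(\Pn W)\le (T+1)^{|\cE|}/n .
\]
\end{theorem}

\noindent\underline{Remarks}
\begin{enumerate}
\item Responses may now be continuous, with a different and unrestricted distribution for each individual and row. Contexts may be transient or absorbing. With one context and two treatments, the variance is at most $(T+1)^2/n$.
\item The estimator is an instance of conditional importance sampling (Rowland et al.\ 2020), using the partial exchangeability of mixtures of Markov chains (Diaconis and Freedman 1980). The content of the theorem is that, under A4, the conditional weights are polynomially bounded for every algorithm.
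\item No such result holds under A3, as secret sharing (Shamir 1979) shows. Take one context and treatment probability $p$. Give each individual a uniformly random polynomial $g$ of degree less than $T$ over a finite field with more than $4T^2$ elements, subject to $g(0)=0$ in one population and $g(0)=1$ in another. A treated response is $(v,g(v))$, with $v$ uniform and nonzero, and an untreated response is constant. An algorithm that always treats sees $T$ distinct points, and so recovers $g(0)$, with probability at least $7/8$. Let $R$ indicate that it recovers the value $1$. Fewer than $T$ points carry no information on $g(0)$, so the two laws of the trial data are within total variation $np^T$. Every estimator therefore has error at least $\frac7{16}(1-np^T)$ in one population. In particular, $K$ in Theorem \ref{main} must depend on the number of response categories.
\end{enumerate}

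\section{Application}

The slow rate under A3 arises for ordinary interventions. Take one context, two treatments and binary responses, so that $\theta$ consists of the response probabilities $(\mu_0,\mu_1)$. The \emph{responder rule} treats at the first $h$ occasions, where $h$ is odd. If more than half of these responses are positive it continues to treat until occasion $H$, and otherwise it stops. The criterion is the average response.

\begin{proposition}\label{resp}
Let the trial treat with probability $p\le1/2$, let $H\ge2h$, and put $q=\min\{1,pT/h\}$. For every $\eta\in(0,1)$ there is $K=K(\eta,p)$ such that, for $n\ge2$ and $T,h\ge K\log n$, the value $V$ of the responder rule satisfies
\[
K^{-1}(\log n)^{-1/2}n^{-(1+\eta)q/2}\le\inf_{\hat V}\sup_G\E|\hat V-V|\le Kn^{-(1-\eta)q/2}.
\]
\end{proposition}

A simulator fitted to each participant is not consistent here. Let $h=T$ and $p=1/2$, and suppose that everyone has $\mu_1=1/2+h^{-1/2}$. By the central limit theorem, the probability of being classified as a responder tends to $\Phi(2)\approx0.98$, where $\Phi$ is the normal distribution function. Simulating from each participant's estimate of $\mu_1$ triples the variance of the run-in average. It gives $\Phi(2/\sqrt3)\approx0.88$, whatever the number of participants.

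\section{Discussion}

An MRT can assess personalized interventions in a heterogeneous population without exponentially many participants. Under a common randomization rule, however, the rate is governed by how many times each participant receives each treatment, relative to the number that the intervention would deliver. Varying the randomization probabilities across participants removes this loss, and it requires only one additional random draw at enrollment.

Several limitations remain. Contexts are finite and observed, and each individual's kernel is constant over time, so habituation must be represented through the context. Theorems \ref{main} and \ref{design} identify the exponent but not the lower-order factors, and they do not cover $T=o(\log n)$. Our constants grow exponentially with $D$, and the degree in Theorem \ref{unbiased} grows with the number of rows. The guarantees are therefore most informative when there are few tailoring variables. Finally, we have not studied how to compute \eqref{fhat} and \eqref{perm} efficiently, or how they behave at the sample sizes of current trials.

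\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Baird, S., Bohren, J. A., McIntosh, C. and \"Ozler, B. (2018). Optimal design of experiments in the presence of interference. \emph{Rev. Econ. Stat.} 100.

Beyhum, J., Dhaene, G., Pakel, C. and Weidner, M. (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.

Bonhomme, S., Jochmans, K. and Weidner, M. (2024). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.

Boruvka, A., Almirall, D., Witkiewitz, K. and Murphy, S. A. (2018). Assessing time-varying causal effect moderation in mobile health. \emph{J. Amer. Statist. Assoc.} 113.

Diaconis, P. and Freedman, D. (1980). De Finetti's theorem for Markov chains. \emph{Ann. Probab.} 8.

Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43.

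Guo, F. R., Richardson, T. S. and Robins, J. M. (2021). Discussion of ``Estimating time-varying causal excursion effects in mobile health with binary outcomes''. \emph{Biometrika} 108.

Hu, Y. and Wager, S. (2023). Off-policy evaluation in partially observed Markov decision processes under sequential ignorability. \emph{Ann. Statist.} 51.

Kallus, N. and Uehara, M. (2022). Efficiently breaking the curse of horizon in off-policy evaluation with double reinforcement learning. \emph{Oper. Res.} 70.

Klasnja, P. et al. (2015). Microrandomized trials: an experimental design for developing just-in-time adaptive interventions. \emph{Health Psychol.} 34.

Kwon, J., Efroni, Y., Caramanis, C. and Mannor, S. (2021). RL for latent MDPs: regret guarantees and a lower bound. arXiv:2102.04939.

Kwon, J., Mannor, S., Caramanis, C. and Efroni, Y. (2024). RL in latent MDPs is tractable: online guarantees via off-policy evaluation. arXiv:2406.01389.

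Li, L., Chu, W., Langford, J. and Wang, X. (2011). Unbiased offline evaluation of contextual-bandit-based news article recommendation algorithms. \emph{WSDM}.

Liao, P., Greenewald, K., Klasnja, P. and Murphy, S. (2020). Personalized HeartSteps. \emph{Proc. ACM IMWUT} 4.

Liao, P., Klasnja, P. and Murphy, S. (2021). Off-policy estimation of long-term average outcomes with applications to mobile health. \emph{J. Amer. Statist. Assoc.} 116.

Mandel, T., Liu, Y.-E., Brunskill, E. and Popovi\'c, Z. (2016). Offline evaluation of online reinforcement learning algorithms. \emph{AAAI}.

Orlitsky, A., Suresh, A. T. and Wu, Y. (2016). Optimal prediction of the number of unseen species. \emph{PNAS} 113.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Qian, T., Klasnja, P. and Murphy, S. A. (2020). Linear mixed models with endogenous covariates. \emph{Statist. Sci.} 35.

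Rowland, M. et al. (2020). Conditional importance sampling for off-policy learning. \emph{AISTATS}.

Shamir, A. (1979). How to share a secret. \emph{Commun. ACM} 22.

Thom\'ee, V. (1965). Stability of difference schemes in the maximum-norm. \emph{J. Differential Equations} 1.

Trella, A. L. et al. (2022). Designing reinforcement learning algorithms for digital interventions: pre-implementation guidelines. \emph{Algorithms} 15.

van Aardenne-Ehrenfest, T. and de Bruijn, N. G. (1951). Circuits and trees in oriented linear graphs. \emph{Simon Stevin} 28.

Zhang, Y. and Jiang, N. (2025). Statistical tractability of off-policy evaluation of history-dependent policies in POMDPs. arXiv:2503.01134.
\par}

\appendix
\section*{Supplementary Material}

Throughout, $c$ denotes an absolute constant. The constant $K$ may depend on $\varepsilon$, $\cP$, $p$ and the finite sets, but not on $n$, $T$, $H$, $G$, $\Pi$ or $R$. Both may increase from line to line.

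\section{Extrapolation of Poisson Counts}

Here we prove Proposition \ref{extra}. Let $\|g\|$ be the sum of the absolute values of the Taylor coefficients of $g$ at zero. The first step is a quantitative version of a stability estimate for difference schemes (Thom\'ee 1965).

\begin{lemma}\label{power}
Let $q>0$ and $2q\Rea\zeta>1$, and put $\Lambda=2+|\zeta|+q+q^{-1}+(2q\Rea\zeta-1)^{-1}$. Then $\|(1-u_\zeta/q)^N\|\le\Lambda^c$ for all integers $N\ge0$.
\end{lemma}

\begin{proof}
Any pole of $u_\zeta$ is at $(2\zeta+1)/(2\zeta-1)$, outside the closed unit disc. Taylor coefficients are therefore Fourier coefficients on $s=e^{i\phi}$, $|\phi|\le\pi$. On this circle,
\[
u_\zeta=\frac{-2i\sin(\phi/2)}{\Delta},\qquad \Delta=\cos(\phi/2)-2i\zeta\sin(\phi/2),\qquad \frac{du_\zeta}{d\phi}=\frac{-i}{\Delta^2}.
\]
Clearly $|\Delta|\le1+2|\zeta|$. Taking the imaginary part of $\Delta$ gives $|\sin(\phi/2)|\le|\Delta|/(2\Rea\zeta)$, and hence $|\cos(\phi/2)|\le|\Delta|(1+|\zeta|/\Rea\zeta)$. Since $1/\Rea\zeta<2q$, it follows that $|\Delta|\ge\Lambda^{-c}$.

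Put $\psi(\phi)=1-u_\zeta(e^{i\phi})/q$. We have $1/u_\zeta=\zeta+\frac i2\cot(\phi/2)$, so $\Rea u_\zeta=|u_\zeta|^2\Rea\zeta$ and
\[
|\psi|^2=1-(2q\Rea\zeta-1)|u_\zeta|^2/q^2\le e^{-2\alpha\phi^2},\qquad \alpha=\Lambda^{-c}\le1.
\]
The function $\chi=\psi'-(i/q)\psi$ vanishes at zero and has derivative bounded by $\beta=\Lambda^c$, so $|\chi|\le\beta|\phi|$.

Let $N\ge1$, and let $a_k$ be the coefficients of $\psi^N$. Then $i(k-N/q)a_k$ are the coefficients of $N\psi^{N-1}\chi$. Also $\sum_k\{N+(k-N/q)^2\}^{-1}\le5/\sqrt N$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\Big(\sum_k|a_k|\Big)^2\le\frac5{2\pi\sqrt N}\int_{-\pi}^{\pi}\big(Ne^{-2\alpha N\phi^2}+N^2\beta^2\phi^2e^{-2\alpha(N-1)\phi^2}\big)\,d\phi
\le c(\alpha^{-1/2}+\beta^2\alpha^{-3/2}).
\]
The last step uses $e^{2\alpha\phi^2}\le e^{2\pi^2}$. The bound does not depend on $N$ and is at most a power of $\Lambda$.
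\end{proof}

Fix $\lambda$ and define
\[
F(\zeta)=\sum_{k\in\mathbb N^D}f(k)\prod_{l=1}^D[s^{k_l}]\,e^{-\lambda_lu_\zeta(s)}.
\]
For any $q'>0$ and $N\sim\Poi(q'\lambda_l)$,
\begin{equation}\label{pgf}
e^{-\lambda_lu_\zeta}=\E(1-u_\zeta/q')^N .
\end{equation}
If $2q'\Rea\zeta>1$, Lemma \ref{power} shows that this expectation converges in $\|\cdot\|$. Since $q'$ is arbitrary, the partial sums defining $F$ converge and are locally bounded on $\Rea\zeta>0$. Hence $F$ is holomorphic there. We use three facts.
\begin{enumerate}
\item[(i)] Since $u_{1/2}(s)=1-s$, we have $F(1/2)=\E f(\Poi(\lambda))$.
\item[(ii)] Taking $q'=2/\varepsilon$ gives $|F(\zeta)|\le\{(2+|\zeta|)/\varepsilon\}^{cD}$ on $\Rea\zeta\ge\varepsilon/2$.
\item[(iii)] On the line $\Rea\zeta=(1+\varepsilon)/(2q)$ we have $1/q\le2|\zeta|$ and $2q\Rea\zeta-1=\varepsilon$. By Lemma \ref{power}, $f_\zeta(M)$ obeys the bound in (ii) for all $M$. By \eqref{pgf} with $q'=q$, we also have $\E f_\zeta(\Poi(q\lambda))=F(\zeta)$.
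\end{enumerate}
On the right half-plane $|e^{-D\sqrt\zeta}|\le e^{-D\sqrt{|\zeta|/2}}$. This factor dominates the polynomial growth in (ii), so Cauchy's formula in the strip gives
\[
F(1/2)=\frac1{2\pi i}\Big(\int_{\Rea\zeta=\frac{1+\varepsilon}{2q}}-\int_{\Rea\zeta=\frac\varepsilon2}\Big)F(\zeta)\frac{w(\zeta)}{w(1/2)}\frac{d\zeta}{\zeta-1/2}.
\]
By (iii) and Fubini's theorem, the real part of the first term is $\E\hat f(\Poi(q\lambda))$. On both lines $|\zeta-1/2|\ge\varepsilon/2$, and the integral of $\{(2+|\zeta|)/\varepsilon\}^{cD}e^{-D\sqrt{|\zeta|/2}}$ is at most $(2/\varepsilon)^{c'D}$ for an absolute constant $c'$. The remaining factor $\nu^{q(\zeta-1/2)/(1+\varepsilon)}$ has modulus $\sqrt\nu\,\nu^{-q/(2+2\varepsilon)}$ on the right line and $\nu^{-q(1-\varepsilon)/(2+2\varepsilon)}$ on the left line. Both bounds follow, because $(1-\varepsilon)/(1+\varepsilon)\ge1-2\varepsilon$. \qed

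\section{Visit Counts}

In Supplements B and C we treat A3 and A4 together, setting $C=1$ under A4. We regard A3 as drawing the rule $r=p$ with probability one. Fix $\varepsilon\in(0,1/20]$ and a norm $|\cdot|$ on transition matrices.

\begin{lemma}\label{counts}
Assume A1 and A2. There are positive rules $r_1,\ldots,r_J$, sets of rules $B_1,\ldots,B_J$ each having positive probability under the design, and constants $d_0,\delta>0$, with $d_P^{r_j}(e)\ge d_0$ for all $j$, $e$ and $P\in\cP$, for which the following holds. For every $\theta$ with $P=P_\theta\in\cP$, every initial context and every number $\tau$ of occasions, each statement below has probability at least $1-Ke^{-\tau/K}$.
\begin{enumerate}
\item[(a)] Under any algorithm, there is a $j$ such that $N_e\le(1+\varepsilon)C\tau d^{r_j}_{P'}(e)$ for all $e$ and all $P'\in\cP$ with $|P'-P|\le\delta$.
\item[(b)] Under any rule in $B_j$, $N_e\ge(1-\varepsilon)\tau d^{r_j}_{P'}(e)$ for all $e$ and all such $P'$.
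\end{enumerate}
Further, fix $P$ and $e$, and let $d^*=\max_{d\in\cD(P)}d(e)$. Each of the following has probability at least $1-Ke^{-\tau/K}$.
\begin{enumerate}
\item[(c)] Under any algorithm, $N_e\le(1+\varepsilon)\tau d^*$. Under the rule $p$, $N_e\le(1+\varepsilon)\tau d_P^p(e)$. Under a suitable positive rule, $N_e\ge(1-\varepsilon)\tau d^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat d=(N_e/\tau)_e$. The residual of \eqref{flow} at $\hat d$, multiplied by $\tau$, differs by at most one from the martingale $\sum_t\{1(X_{t+1}=x')-P(x'\mid X_t,A_t)\}$. Under a rule $r$, the quantity $N_{xa}-r(a\mid x)N_x$ is also a martingale. By Azuma's inequality, the equations defining $\cD(P)$ hold at $\hat d$ to any prescribed accuracy, outside an event of probability $Ke^{-\tau/K}$. Under a rule $r$, so do the equations defining $d_P^r$. By compactness, $\hat d$ is then as close as we like to $\cD(P)$, or to $d_P^r$. The second conclusion is uniform over $P\in\cP$ and compact sets of positive rules, since $d_P^r$ is the unique solution and is continuous. This proves the first two parts of (c).

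Given $d\in\cD(P)$, take any positive rule $r_0$ and put $d'=(d+\frac\varepsilon4d_P^{r_0})/(1+\frac\varepsilon4)$. This is a strictly positive element of $\cD(P)$. Hence $d'=d_P^r$ for the rule $r(a\mid x)\propto d'(x,a)$, and
\begin{equation}\label{dominate}
d<(1+\varepsilon/4)\,d_P^r\quad\text{in every coordinate.}
\end{equation}
Choosing $d$ with $d(e)=d^*$ gives the last part of (c).

The set $\{(P,d):P\in\cP,\ d\in\cD(P)\}$ is compact. It is covered by the relatively open sets $\{(P,d):d<(1+\varepsilon/2)Cd_P^r\}$. Under A3 the single rule $r=p$ suffices, by the definition of $C$. Under A4, \eqref{dominate} shows that positive rules cover it, and we extract a finite subcover $r_1,\ldots,r_J$. The complement of the union of these open sets is compact, so on it the residual of \eqref{flow} is bounded away from zero. Thus $(P,\hat d)$ lies in the union with the required probability.

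The functions $P\mapsto d_P^{r_j}$ are uniformly continuous and bounded below by some $d_0>0$. Choosing $\delta$ small therefore gives (a). For (b), let $B_1=\{p\}$ under A3. Under A4, let $B_j$ be a small closed ball of positive rules around $r_j$. Then (b) follows from the first paragraph and uniform continuity.
\end{proof}

\section{Upper Bounds}

We prove the upper bounds in Theorems \ref{main} and \ref{design}. Let $q=\min\{1,T/(CH)\}$ and $q_0=q(1-3\varepsilon)/(1+2\varepsilon)$. We first construct a statistic from a participant's infinite stacks, and then show that the trial reveals the required entries with high probability.

\paragraph{Construction.}
Reserve the first $m_0=\lfloor\varepsilon d_0T\rfloor$ entries of each stack as a pilot sample. Let $\hat P$ be a point of $\cP$ nearest to their empirical transition frequencies. By Hoeffding's inequality, $|\hat P-P_\theta|\le\delta$ outside an event of probability $Ke^{-T/K}$. Put
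\[
d_j=d^{r_j}_{\hat P},\qquad h_{je}=(1+2\varepsilon)CHd_j(e),\qquad\lambda_{j,eo}=h_{je}\theta_e(o).
\]
Given the pilot sample, draw independent $L_{je}\sim\Poi(q_0h_{je})$. Let $M_j\in\mathbb N^D$ count the outcomes among the $L_{je}$ entries that follow the pilot sample in each stack $e$. Given $\theta$, $X_1$ and the pilot sample, $M_j\sim\Poi(q_0\lambda_j)$.

For a trajectory of $\Pi$, let $R_j$ equal $R$ if $j$ is the first index such that $N_e\le(1+\varepsilon)CHd_j(e)$ for all $e$, and let $R_j=0$ otherwise. Let $f_j$ be the replay function of Section 3 for the criterion $R_j$ and the initial context $X_1$. Let $\hat f_j$ be given by \eqref{fhat} with parameters $q_0$, $\varepsilon$ and $\nu\in[1,n]$. Define
\[
Z_j^\circ=\frac{1(r\in B_j)}{\Pr(r\in B_j)}\hat f_j(M_j).
\]
Let $Z_j=Z_j^\circ$ if the pilot sample and the entries counted by $M_j$ were all observed in the trial, and let $Z_j=0$ otherwise. Then $Z_j$ can be computed from the record and the auxiliary Poisson draws. The estimator is $\hat V=\sum_j\Pn Z_j$. Write $\rho_0=\nu^{-(1-2\varepsilon)q_0/2}$. By Proposition \ref{extra},
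\begin{equation}\label{size}
|Z_j|,\ |Z_j^\circ|\le K\sqrt\nu\,\rho_0 .
\end{equation}

\paragraph{Bias.}
Condition on $\theta$, $X_1$ and the pilot sample. The rule $r$ is independent of the stacks. So by Proposition \ref{extra}, the conditional mean of $Z_j^\circ$ is within $K\rho_0$ of $\E f_j(\Poi(\lambda_j))$.

Shuffling counts drawn from $\Poi(\lambda_j)$ produces fresh independent stacks with independent lengths $\ell_e\sim\Poi(h_{je})$. Consequently,
\[
\E f_j(\Poi(\lambda_j))=\E^\Pi_\theta\big[R_j\,1(N_e\le\ell_e\text{ for all }e)\big].
\]
If $R_j\neq0$, then $N_e\le(1+\varepsilon)CHd_j(e)$ for all $e$. A Poisson tail bound shows that dropping the indicator changes the right side by at most $Ke^{-H/K}$. When $|\hat P-P_\theta|\le\delta$, Lemma \ref{counts}(a) shows that $\sum_jR_j=R$ outside an event of probability $Ke^{-H/K}$. Averaging over the conditioning variables gives
\[
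\Big|\sum_j\E Z_j^\circ-V\Big|\le K(\rho_0+e^{-H/K}+e^{-T/K}).
\]

Since $qCH\le T$, we have $q_0h_{je}\le(1-3\varepsilon)Td_j(e)$. Hence $L_{je}\le(1-2\varepsilon)Td_j(e)$ for all $e$, outside an event of probability $Ke^{-T/K}$. In that case $m_0+L_{je}\le(1-\varepsilon)Td_j(e)$. When $r\in B_j$, Lemma \ref{counts}(b) shows that the trial reveals this many entries with high probability. That statement holds simultaneously for all $P'$ near $P_\theta$, so it applies to the random point $\hat P$. Thus $\Pr(Z_j\ne Z_j^\circ)\le Ke^{-T/K}$. Together with \eqref{size}, this gives
\[
|\E\hat V-V|\le K\rho_0\qquad\text{whenever }T,H\ge K\log n,
\]
uniformly in $(\Pi,R)$.

\paragraph{Sampling error.}
Take $\nu=n$. By \eqref{size}, the standard deviation of $\hat V$ is at most $K\rho_0$. Since $(1-2\varepsilon)q_0\ge(1-7\varepsilon)q$, choosing $\varepsilon=\eta/20$ proves the upper bound in \eqref{rate}.

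For \eqref{unif}, take $\nu=n/(T+1)^{2D}$. If this is less than one, a constant estimator suffices. Otherwise, note that $Z_j$ is a function of a statistic that does not depend on $(\Pi,R)$. This statistic is null when $r\notin B_j$ or the required entries are unobserved, and otherwise it consists of $X_1$, the pilot counts and $M_j$. It takes at most $K(T+1)^{2D}$ values. By the Cauchy--Schwarz inequality, the expected $\ell^1$ error of its empirical distribution is at most $K\nu^{-1/2}$. Multiplying by \eqref{size} gives $\E\sup_{\Pi,R}|\Pn Z_j-\E Z_j|\le K\rho_0$, which proves \eqref{unif}. \qed

\section{Lower Bounds}

\subsection{Proof for Theorems \ref{main} and \ref{design}}

A population that mixes individuals who always respond with individuals who never respond contains the problem of estimating a Bernoulli mean from $n$ draws. So $\mathcal R\ge n^{-1/2}/K$, and we may assume $q<1$. Fix $\varepsilon\in(0,1/20]$.

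\paragraph{Two populations.}
Under A3, choose $P$ and $e$ attaining $C$ and put $d=d_P^p(e)$, so that $d^*=Cd$. For a general design, choose any $P$ and $e$, and put $d=d^*$ and $C=1$. Set
\[
m=(1+\varepsilon)Td,\qquad h=\lfloor(1-\varepsilon)CHd\rfloor,\qquad a=\varepsilon m,\qquad\omega^2=\tfrac14(1+4\varepsilon)m\log(64n).
\]
When $T,H\ge K\log n$, we have $\omega\le a$, $a\ge1+1/\varepsilon$ and $m/h\le(1+3\varepsilon)q\le2$. By Lemma \ref{counts}(c), a participant visits $e$ more than $m$ times with probability at most $1/(64n)$. By the same lemma, some rule $\Pi$ visits $e$ at least $h$ times in $H$ occasions with probability at least $1/2$.

Give all individuals the same initial context and the context dynamics $P$. Let responses be zero except at row $e$, where they are Bernoulli$(\mu)$ and independent of the next context. Write $Z=\log\{\mu/(1-\mu)\}$. Under $G_0$, let $\mu\sim\mathrm{Beta}(a,a)$. Let $G_1$ have density
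\[
1+\tfrac12\{g(\omega Z)-\E_0g(\omega Z)\}
\]
with respect to $G_0$, where $g$ is $\cos$ or $\sin$, to be chosen below. Both laws belong to $\mathcal G$.

\paragraph{A characteristic function.}
The product formula for the gamma function gives
\[
\varphi_b(\omega):=\frac{|\Gamma(b+i\omega)|^2}{\Gamma(b)^2}=\prod_{j\ge0}\Big\{1+\frac{\omega^2}{(b+j)^2}\Big\}^{-1}.
\]
Using $v/(1+v)\le\log(1+v)\le v$ and comparing sums with integrals, we obtain, for $b>1$ and $\omega\ge0$,
\begin{equation}\label{phi}
e^{-\omega^2/(b-1)}\le\varphi_b(\omega)\le e^{-\omega^2/(b+\omega)}.
\end{equation}
If $\mu\sim\mathrm{Beta}(b_1,b_2)$, then $\E e^{i\omega Z}=\Gamma(b_1+i\omega)\Gamma(b_2-i\omega)/\{\Gamma(b_1)\Gamma(b_2)\}$. Its modulus is $\{\varphi_{b_1}(\omega)\varphi_{b_2}(\omega)\}^{1/2}$.

\paragraph{The trial cannot distinguish the populations.}
The design contributes no factor involving $\mu$ to the likelihood. So under $G_0$, the posterior law of $\mu$ given one record is $\mathrm{Beta}(b_1,b_2)$ with $b_1+b_2=2a+N_e$. If $N_e\le m$, then \eqref{phi} gives
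\[
\big|\E_0[e^{i\omega Z}\mid\text{record}]\big|\le\exp\Big(-\frac{2\omega^2}{2a+m+2\omega}\Big)\le(64n)^{-1/2}.
\]
The same bound holds for the prior mean. The likelihood ratio of a record is $1+\xi$, where
\[
\xi=\tfrac12\{\E_0[g(\omega Z)\mid\text{record}]-\E_0g(\omega Z)\}.
\]
Since $|\xi|\le1$ always, $\E_0\xi^2\le1/(32n)$. The $\chi^2$ divergence for $n$ records is therefore at most $e^{1/32}-1$, and their total variation distance is less than $1/2$. By Le Cam's two-point inequality, every estimator has
\begin{equation}\label{lecam}
\max_{G\in\{G_0,G_1\}}\E|\hat V-V_G|\ge|V_{G_1}-V_{G_0}|/4 .
\end{equation}

\paragraph{The values differ.}
Let $S$ be the number of positive responses among the first $h$ entries of stack $e$, and put $\Psi=\E_0[e^{i\omega Z}\mid S]$. We have $\E_0[1/\mu\mid S]=(2a+h-1)/(a+S-1)$ and $\E_0[1/\mu]=(2a-1)/(a-1)\le2+\varepsilon$. Hence $\E_0[1/(a+S-1)]\le(2+\varepsilon)/h$, and by symmetry the same holds with $h-S$ in place of $S$. By \eqref{phi} and Jensen's inequality,
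\begin{equation}\label{gap}
\E_0|\Psi|\ge e^{-(2+\varepsilon)\omega^2/h}\ge(64n)^{-(1+c\varepsilon)q/2}.
\end{equation}
The middle term is at least $e^{-5\omega^2/m}$. On the other hand, $\E_0\Psi=\varphi_a(\omega)\le e^{-\omega^2/(2a)}\le e^{-10\omega^2/m}$. Thus $\E_0\Psi\le\frac12\E_0|\Psi|$. It follows that, for one of the two choices of $g$, the centered variable
\[
Q=\E_0[g(\omega Z)\mid S]-\E_0g(\omega Z)
\]
satisfies $\E_0|Q|\ge\frac14\E_0|\Psi|$. Let $R$ indicate that $e$ is visited at least $h$ times and that $Q>0$. Under the rule $\Pi$, visits are independent of $(\mu,S)$. Therefore
\[
V_{G_1}-V_{G_0}\ge\tfrac14\E_0\max(Q,0)=\tfrac18\E_0|Q|\ge\tfrac1{32}\E_0|\Psi|.
\]
Combining this with \eqref{lecam} and \eqref{gap}, and choosing $\varepsilon$ small, proves the lower bounds. \qed

\subsection{Proof of Proposition \ref{resp}}

The value is unchanged if we stop after $h+1$ occasions and use the criterion $H^{-1}\sum_{t=1}^hY_{t+1}+(1-h/H)Y_{h+2}$. Theorem \ref{main}, with $C=1/p$ and horizon $h+1$, then gives the upper bound.

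For the lower bound we may again assume $q<1$. Use the construction above with $m=(1+\varepsilon)pT$, $\mu_0=0$, $\mu_1=\mu$ and $g=\sin$. Then \eqref{lecam} holds. Let $\gamma(\mu)$ be the probability of being classified as a responder. The individual's value is $(h/H)\mu+(1-h/H)\mu\gamma(\mu)$.

From the beta integral, $\E_0[\mu\sin\omega Z]=\omega\varphi_a(\omega)/(2a)\ge0$. The law $G_0$ is symmetric under $\mu\mapsto1-\mu$, and $\gamma(\mu)+\gamma(1-\mu)=1$. Hence
\[
\E_0[\mu\gamma(\mu)\sin\omega Z]=\tfrac12\E_0[\mu\sin\omega Z]+\tfrac12\E_0[\gamma(\mu)\sin\omega Z].
\]
Since $H\ge2h$, it suffices to bound the last expectation from below.

Write $h=2b-1$. The median of $h$ uniform variables is $\mathrm{Beta}(b,b)$, so $\gamma(\mu)=\Pr(Z'\le Z\mid\mu)$, where $Z'$ is the logit of an independent $\mathrm{Beta}(b,b)$ variable. Now use $\operatorname{sign}(v)=\frac2\pi\int_0^\infty t^{-1}\sin(tv)\,dt$, whose partial integrals are uniformly bounded. This gives
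\[
\E_0[\gamma(\mu)\sin\omega Z]=\frac1{2\pi}\int_0^\infty\varphi_b(t)\,\frac{\varphi_a(\omega-t)-\varphi_a(\omega+t)}{t}\,dt .
\]
The integrand is nonnegative, because $\varphi_a$ is even and decreasing on $[0,\infty)$. Note that $\omega^2/a\ge20$. For $\omega-\sqrt a\le t\le\omega$, \eqref{phi} gives
\[
\varphi_a(\omega-t)\ge e^{-2},\qquad\varphi_a(\omega+t)\le e^{-10},\qquad\varphi_b(t)\ge e^{-2\omega^2/(h-1)}.
\]
The integral is therefore at least a constant multiple of $(\sqrt a/\omega)e^{-2\omega^2/(h-1)}$, which is at least $K^{-1}(\log n)^{-1/2}n^{-(1+c\varepsilon)q/2}$. \qed

\section{The Unbiased Estimator}

Here we prove Theorem \ref{unbiased}. Fix $(\theta,X_1)$, and take densities of the finitely many $\theta_e$ with respect to a common measure. Integrating out the rule in A4 shows that a path with rows $e_t$ and outcomes $o_t$ has density $b\prod_t\theta_{e_t}(o_t)$. Under $\Pi$ its density is $\Pi(\mathrm{path})\prod_t\theta_{e_t}(o_t)$. Hence $\Pi(\mathrm{path})R(\mathrm{path})/b$ is unbiased for the individual's value.

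The density under A4 is the same for all rearrangements in $\mathcal S$. So given the unordered transitions, the observed order is uniform over these rearrangements. Thus $W$ is the conditional expectation of the unbiased statistic just described, and $\E W=V$. It remains to show that $W\le(T+1)^{|\cE|}$, since then $\E W^2\le(T+1)^{|\cE|}V$.

First, group the permutations in $\mathcal S$ by the order that they induce within each row. There are at most $\prod_eN_e!$ groups. The members of one group are distinct possible runs of $\Pi$ on the same stacks, so their probabilities sum to at most one. Therefore
\[
\sum_{\sigma\in\mathcal S}\Pi(\sigma)\le\prod_eN_e!.
\]

Second, we claim that $|\mathcal S|\ge\prod_{x:N_x>0}(N_x-1)!$. This is the last-exit argument of van Aardenne-Ehrenfest and de Bruijn (1951). For each context, list its departures in any order that keeps the observed last departure last. Walk from $X_1$, always taking the next unused departure. By the balance of arrivals and departures, the walk can stop only at $X_{T+1}$. At that point $X_{T+1}$ has no unused departure, and every context has as many unused arrivals as unused departures.

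Suppose that some context has an unused departure. Then its last departure is unused. The destination of that departure has an unused arrival, and hence an unused departure. Following last departures in this way leads to $X_{T+1}$, which is a contradiction. So each choice of lists uses all $T$ transitions. Different choices give different elements of $\mathcal S$, which proves the claim.

Substituting both bounds into \eqref{perm} gives
\[
W\le\prod_{x:N_x>0}N_x\binom{N_x+|\mathcal A_x|-1}{|\mathcal A_x|-1}\le\prod_x(T+1)^{|\mathcal A_x|}=(T+1)^{|\cE|}.
\]
This completes the proof. \qed

\end{document}
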